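\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\RR{{\mathbb R}}
\def\SSphere{{\mathbb S}}
\def\eps{\varepsilon}
\def\ringg{{\mathring g}}
\def\uK{{\underline K}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{A short proof of compactness for the axisymmetric $\sigma_k$-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the compactness theorem of Li, Nguyen and Wang for axisymmetric solutions of the $\sigma_k$-Nirenberg problem on $\SSphere^n$, $2\le k<n/2$. It uses a planar ODE system, a convexity inequality and two monotone quantities, and it needs no Liouville theorem and no elliptic estimate. The original statement allows a pole to be a local maximum of the prescribed curvature with flatness order exactly $\frac{n-2k}{2}$. We show by an example that the statement is false in this borderline case, and we prove it there under one additional hypothesis. In all other cases we prove it as stated.
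\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\SSphere^n,\ringg)$ be the unit sphere in $\RR^{n+1}$ and let $K$ be a positive function on it. The $\sigma_k$-Nirenberg problem asks for a metric $g_v=v^{\frac4{n-2}}\ringg$, $v>0$, with
\begin{equation}\label{NP}
\sigma_k(\lambda(A_{g_v}))=K,\qquad \lambda(A_{g_v})\in\Gamma_k\qquad\text{on }\SSphere^n.
\end{equation}
Here $\lambda(A_g)$ is the vector of eigenvalues of the Schouten tensor $A_g=\frac1{n-2}\big(Ric_g-\frac{R_g}{2(n-1)}g\big)$ with respect to $g$, $\sigma_j$ is the $j$-th elementary symmetric function, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

Compactness of the set of solutions was studied by Chang, Han and Yang \cite{CHY11} for $k=2$, $n=4$, and by Li, Nguyen and Wang \cite{LNW24} for $k\ge n/2$. For $2\le k<n/2$, the latter authors treated in \cite{LNW} the case where $K$ and $v$ depend only on $\theta=\arccos x^{n+1}$. This is our setting, and a subscript $r$ marks spaces of such functions. As in \cite{LNW}, we assume that
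\begin{equation}\label{flat}
\begin{aligned}
K'(\theta)&=(a_1\beta_1+o(1))\,\theta^{\beta_1-1}&&\text{as }\theta\to0,\\
K'(\theta)&=-(a_2\beta_2+o(1))\,(\pi-\theta)^{\beta_2-1}&&\text{as }\theta\to\pi.
\end{aligned}
\end{equation}
This is equivalent to the expansions $K(0)+a_1\theta^{\beta_1}$ at the north pole $N$ and $K(\pi)+a_2(\pi-\theta)^{\beta_2}$ at the south pole $S$, with the remainders required in \cite{LNW}. The case $k=1$ goes back to Bianchi and Egnell \cite{BE}, Li \cite{Li95,Li96}, and Chen and Lin \cite{CL99,CL00}; see \cite{LNW26} for a recent refinement.

Throughout the paper we write
\[
m=n-2k,\qquad c_0=\Big[2^{-k}\binom nk\Big]^{\frac1{2k}},\qquad
J(\beta)=\frac{\Gamma(\frac{n-\beta}2)\Gamma(\frac{n+\beta}2)}{2\Gamma(n)},
\]
and, for $0<\beta<n$, $a<0$ and $s>0$,
\begin{equation}\label{Cnk}
C_{n,k}(\beta,a,s)=\frac12\bigg[\frac{s^{\frac{n-\beta}{2k}}}{|a|\beta J(\beta)}\bigg]^{\frac1\beta}.
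\end{equation}
We set $C_{(1)}=C_{n,k}(\beta_1,a_1,K(0))$ if $a_1<0$, and $C_{(2)}=C_{n,k}(\beta_2,a_2,K(\pi))$ if $a_2<0$.

\begin{theorem}\label{main}
Let $n\ge5$, $2\le k<n/2$ and $0<\alpha\le1$. Let $K\in C_r^{2,\alpha}(\SSphere^n)$ be positive and satisfy \eqref{flat} with $a_1,a_2\ne0$ and $2\le\beta_1,\beta_2<n$. Suppose that
\begin{enumerate}[(i)]
\item $a_j>0$ whenever $\beta_j<\frac m2$;
\item $C_{(1)}C_{(2)}\neq1$ if $a_1,a_2<0$ and $\frac1{\beta_1}+\frac1{\beta_2}=\frac2m$;
\item whenever $\beta_j=\frac m2$ and $a_j<0$, no positive solution of \eqref{NP} in $C^2_r(\SSphere^n)$ takes the value $(c_0/C_{(j)})^{\frac{n-2}2}$ at the corresponding pole.
\end{enumerate}
Then there is a constant $C$ such that $\|\ln v\|_{C^{4,\alpha}(\SSphere^n)}<C$ for every positive solution $v\in C_r^2(\SSphere^n)$ of \eqref{NP}.
\end{theorem}

Theorem 1.1 of \cite{LNW} is this statement without (iii). (The inequalities $\beta_j>\frac{nm}{n+2k}$ listed there in (ii) follow from the other conditions.) Hypothesis (iii) is void unless $\beta_j=\frac m2$ and $a_j<0$ for some $j$, so apart from this case the two theorems are identical. Our second result shows that (iii) cannot be deleted.

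\begin{theorem}\label{counter}
Let $k\ge2$, $n\ge2k+5$ and $\alpha=\min\{1,\frac m2-2\}$. There is a positive $K\in C^{2,\alpha}_r(\SSphere^n)$ satisfying \eqref{flat} with $\beta_1=\beta_2=\frac m2$ and $a_1=a_2<0$, for which \eqref{NP} has positive solutions $v_i\in C^2_r(\SSphere^n)$ with $\max v_i\to\infty$.
\end{theorem}

This $K$ satisfies (i) and (ii). Hence \cite[Theorem 1.1]{LNW}, which we quote from the arXiv version, is false at the borderline order. The step that fails is Case (b) of Step 3 of its proof, where a blow-up sequence is said to tend to zero on the equator. For $\beta_2=\frac m2$ the sequence has instead a positive limit. Chen and Lin's theorem for $k=1$ \cite[Theorem 1.2]{CL00} excludes this order. We do not decide whether (iii) is needed when $n=2k+4$, the only other dimension in which it can apply.

The proof in \cite{LNW} rests on local derivative estimates for fully nonlinear equations \cite{GW}, three Liouville-type and classification theorems \cite{LL,Li07,LN}, and an oscillation estimate. It has separate arguments for $\beta_j\ge m$ and $\beta_j<m$. We use none of these tools and make no such distinction. Three observations replace them.
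\begin{itemize}
\item The repeated eigenvalue of $A_{g_v}$ obeys a global minimum principle.
\item As a result, the square of the radius of the parallels is convex wherever it is small. This determines the solution up to its first neck, with the exact constant.
\item Two monotone masses force the first necks seen from the two poles to coincide.
\end{itemize}

Several ingredients come from earlier work. The reduction to an ODE on the cylinder and its first integral are due to Viaclovsky \cite{V}; see also \cite{CHY05}, and \cite{Han} for the Pohozaev identity. Our masses are powers of the mass-type quantities of \cite[Section 2.2]{LNW}. That paper also bounds the repeated eigenvalue from below along the first neck, and obtains $C_{(1)}C_{(2)}=1$ by comparing the Pohozaev and mass identities at a common neck. Shooting from a pole and reflecting in the equator is used in \cite[Section 8]{LNW} for $\beta_j<\frac m2$. All the facts we need from these sources are rederived below.

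Section \ref{S:pre} sets up the ODE and Section \ref{S:loc} analyses blow-up at one pole. Subsections \ref{SS:poles} and \ref{SS:reg} complete the proof of Theorem \ref{main} away from the borderline case. That case occupies Subsection \ref{SS:border} and Section \ref{S:non}.

\section{Preliminaries}\label{S:pre}

Put $t=\ln\cot\frac\theta2$, so that $S$ and $N$ correspond to $t=-\infty$ and $t=+\infty$. A dot denotes $d/dt$, and we regard $K$ as a function of $t$. Define
\[
f=c_0^{-1}v^{\frac2{n-2}}\sech t,\qquad y=-\dot f/f,\qquad\gamma=\frac m{2k}.
\]
Then $g_v=c_0^2f^2(dt^2+g_{\SSphere^{n-1}})$. Its Schouten tensor has the eigenvalue $\mu=\frac{1-y^2}{2c_0^2f^2}$ with multiplicity $n-1$, and the eigenvalue $\nu=\frac{\dot y}{c_0^2f^2}-\mu$ in the $t$-direction. Thus
\[
\sigma_j=\binom{n-1}{j-1}\mu^{j-1}\Big(\nu+\frac{n-j}j\mu\Big).
\]
The inequalities $\sigma_1,\sigma_2>0$ force $\mu>0$. Conversely, $\mu>0$ and $\sigma_k>0$ give $\sigma_j>0$ for all $j\le k$. Set
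\[
X=\binom nk\mu^k=\frac{(1-y^2)^k}{f^{2k}},\qquad q=\frac KX.
\]
Away from the poles, \eqref{NP} says that $\mu>0$ and $\nu-\mu=\frac nk(q-1)\mu$. Equivalently,
\begin{equation}\label{ODE}
\dot f=-yf,\qquad \dot y=(1-y^2)\big((1+\gamma)q-\gamma\big),\qquad f>0,\quad |y|<1.
\end{equation}

\subsection{Pohozaev-type and mass-type identities}

Define
\[
H=f^n(X-K)=f^m(1-y^2)^k-Kf^n,\qquad
M_\pm=\frac12fe^{\pm t}\Big(\frac{1\pm y}2\Big)^{1/\gamma}.
\]
Since $1+\gamma=\frac n{2k}$, differentiation along \eqref{ODE} gives
\begin{gather}
\dot X=ny(X-K),\qquad \dot H=-\dot Kf^n,\label{Poh}\\
\frac d{dt}\ln M_\pm=\pm\frac nm(1\mp y)\,q.\label{mass}
\end{gather}
So $M_+$ increases and $M_-$ decreases. From the definitions,
\begin{gather}
f^nX=2^n(M_+M_-)^{m/2},\label{prod}\\
2M_\pm e^{\mp t}\le f\le 2^{1+1/\gamma}M_\pm e^{\mp t}\quad\text{where }\pm y\ge0.\label{comp}
\end{gather}
The reflection $(t,y)\mapsto(-t,-y)$ exchanges the two poles and the two masses.

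If $v\in C_r^2(\SSphere^n)$ solves \eqref{NP}, then $y\to\pm1$ as $t\to\pm\infty$, and so
\begin{equation}\label{poles}
M_-(-\infty)=c_0^{-1}v(S)^{\frac2{n-2}},\qquad M_+(+\infty)=c_0^{-1}v(N)^{\frac2{n-2}}.
\end{equation}

\subsection{A minimum principle}

\begin{lemma}\label{L:min}
If $v\in C^2_r(\SSphere^n)$ solves \eqref{NP}, then $X\ge\uK:=\inf K$ on $\RR$.
\end{lemma}

\begin{proof}
By symmetry $A_{g_v}$ is a multiple of $g_v$ at the poles, so $X=K$ there. If the lemma fails, $X$ attains a minimum smaller than $\uK$ at some $t\in\RR$. At this point $q>1$, and $\dot X=0$ gives $y=0$. Then $\dot y>0$ by \eqref{ODE}, and $\ddot X=n\dot y(X-K)<0$. This is impossible at a minimum.
\end{proof}

\section{Local blow-up analysis}\label{S:loc}

In this section $K\in C^1(\RR)$ is any function with $\uK>0$ and $\dot K\in L^1\cap L^\infty$. The letter $C$ denotes positive constants that do not depend on the solution.

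An \emph{orbit} is a solution of \eqref{ODE} on $\RR$ with $X\ge\uK$. Every orbit satisfies
\begin{equation}\label{basic}
f\le\uK^{-\frac1{2k}},\qquad (1-y^2)\,q=KX^{\frac1k-1}f^2\le Cf^2,\qquad f(t)\ge f(s)e^{-|t-s|}.
\end{equation}
An orbit is \emph{regular at $-\infty$} if $y\le0$ near $-\infty$ and $M_-(-\infty)<\infty$. Regularity at $+\infty$ is defined by reflection. By Lemma \ref{L:min} and \eqref{poles}, solutions of \eqref{NP} give orbits that are regular at both ends.

If an orbit is regular at $-\infty$, then $f\to0$ there by \eqref{comp}, and hence
\begin{equation}\label{Hint}
H(t)=-\int_{-\infty}^t\dot Kf^n .
\end{equation}
As $f$ is monotone near $-\infty$, this gives $X\to K(-\infty)$. Since $1-y^2=f^2X^{1/k}$, it follows that $y\to-1$ and $fe^{-t}\to2M_-(-\infty)$. Because $fe^{-t}$ decreases,
\begin{equation}\label{upper}
f(t)\le2M_-(-\infty)\,e^t\quad\text{on }\RR.
\end{equation}

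\subsection{A convexity estimate}

\begin{lemma}\label{L:neck}
There is $\eps>0$ such that every orbit has the following properties.
\begin{enumerate}[(a)]
\item $\frac{d^2}{dt^2}f^2\ge f^2/C$ wherever $f\le\eps$. In particular, a critical point with $f\le\eps$ is a strict local minimum of $f$.
\item If $f\le\eps$ and $y\ge0$ on $[s,t]$, then $0\le\ln\frac{M_+(t)}{M_+(s)}\le Cf(s)^2$.
\item If $f\le\eps$ and $y\le0$ on $[s,t]$, then $0\le\ln\frac{M_-(s)}{M_-(t)}\le Cf(t)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{ODE} and \eqref{basic},
\[
\frac{d^2}{dt^2}f^2=2f^2\big[2y^2+\gamma(1-y^2)-(1+\gamma)(1-y^2)q\big]\ge2f^2\big[\min\{2,\gamma\}-Cf^2\big],
\]
which proves (a). In case (b), integrating (a) gives $\int_s^tf^2\le C\big[-2yf^2\big]_s^t\le Cf(s)^2$. Moreover $(1-y)q\le(1-y^2)q\le Cf^2$ on $[s,t]$, so (b) follows from \eqref{mass}. Statement (c) is the reflection of (b).
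\end{proof}

\subsection{The first neck}

We suppress the index in sequences of orbits. Limits, $o(1)$ and $O(1)$ refer to the sequence, and statements hold for all large indices.

\begin{proposition}\label{P:first}
Assume that $\dot K(t)\,e^{-\beta t}\to a\beta2^\beta$ as $t\to-\infty$, where $a\ne0$ and $0<\beta<n$. Consider a sequence of orbits, regular at $-\infty$, with $M_-(-\infty)\to\infty$. Then $a<0$, and $f$ has a first and a second critical point $t_1<t_2$, with $f(t_1)>\eps$ and $f(t_2)\to0$. At $t_2$ we have $M_+\to0$, $M_+M_-\to0$ and
\begin{equation}\label{key}
M_+=(C_*+o(1))\,(M_+M_-)^{\frac m{2\beta}},\qquad C_*=C_{n,k}(\beta,a,K(-\infty)).
\end{equation}
Consequently, $M_-(t_2)\to0$ if $\beta>\frac m2$, and $M_-(t_2)\to1/C_*$ if $\beta=\frac m2$.
\end{proposition}

\begin{proof}
Let $\rho=K(-\infty)^{-\frac1{2k}}$.

\medskip\noindent\underline{Step 1:} The bubble.

By Lemma \ref{L:neck}(a), $f$ reaches the value $\eps$ at a first point $s$, and $y<0$ on $(-\infty,s]$. By Lemma \ref{L:neck}(c) and \eqref{comp}, $M_-(-\infty)\le CM_-(s)\le Ce^{-s}$. Hence $s\to-\infty$, and $f(t)\le Ce^{t-s}$ on $\RR$ by \eqref{upper}.

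By \eqref{Hint} and \eqref{basic}, $H(s+\tau)\to0$ locally uniformly in $\tau$, while $f(s+\tau)\ge\eps e^{-|\tau|}$. Therefore $X(s+\tau)\to\rho^{-2k}$ and $q(s+\tau)\to1$ locally uniformly. Write $y=\tanh\psi$. Then
\[
\dot\psi=(1+\gamma)q-\gamma,\qquad f=X^{-\frac1{2k}}\sech\psi .
\]
The first formula shows that $\dot\psi(s+\tau)\to1$ locally uniformly, and the second that $\psi(s)$ is bounded. So $y$ has a first zero $t_1=s+O(1)$, we have $f(t_1)>f(s)=\eps$, and
\begin{equation}\label{bubble}
y(t_1+\tau)\to\tanh\tau,\qquad f(t_1+\tau)\to\rho\sech\tau\qquad\text{locally uniformly.}
\end{equation}
Let $t_2$ be the next zero of $y$, or $t_2=+\infty$ if there is none. In the latter case, values at $t_2$ are understood as limits. Then $y>0$ on $(t_1,t_2)$ and $t_2-t_1\to\infty$.

\medskip\noindent\underline{Step 2:} The mass at $t_2$.

Fix $R>0$ with $\rho\sech R<\eps$. Lemma \ref{L:neck}(b) and \eqref{bubble} give
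\begin{gather*}
0\le\ln\frac{M_+(t_2)}{M_+(t_1+R)}\le C\sech^2R,\\
e^{-t_1}M_+(t_1+R)\to\rho\Big(\frac{1+\tanh R}2\Big)^{1+1/\gamma}.
\end{gather*}
As $R$ can be taken arbitrarily large,
\begin{equation}\label{Mplus}
M_+(t_2)=(\rho+o(1))\,e^{t_1}\to0.
\end{equation}
By \eqref{comp} and the monotonicity of $M_+$, we get $f(t)\le Ce^{t_1-t}$ on $[t_1,t_2)$. Together with Step 1, this shows that
\begin{equation}\label{dom}
f(t_1+\tau)\le Ce^{-|\tau|}\quad\text{for all }\tau<t_2-t_1.
\end{equation}
In particular $f(t_2)\to0$, and $M_+M_-\to0$ at $t_2$ by \eqref{prod}.

\medskip\noindent\underline{Step 3:} The Pohozaev function at $t_2$.

We have $|\dot K|\le Ce^{\beta t}$ on $\RR$, and $0<\beta<n$. By \eqref{bubble} and \eqref{dom}, dominated convergence applies in \eqref{Hint}:
\begin{equation}\label{Hlim}
e^{-\beta t_1}H(t_2)\to-a\beta2^\beta\rho^n\int_\RR e^{\beta\tau}\sech^n\tau\,d\tau=-a\beta2^{\beta+n}\rho^nJ(\beta)\neq0.
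\end{equation}
(The substitution $z=(1+e^{2\tau})^{-1}$ turns the integral into Euler's beta integral.) If $t_2=\infty$, then \eqref{dom} gives $H(t_2)=0$, contrary to \eqref{Hlim}. So $t_2$ is finite. There $X=f^{-2k}\to\infty$, and hence $H=(1+o(1))f^nX>0$. Thus $a<0$. By \eqref{prod}, \eqref{Hlim} and \eqref{Mplus}, we have at $t_2$
\[
(M_+M_-)^{m/2}=(1+o(1))\,|a|\beta2^\beta J(\beta)\rho^{n-\beta}M_+^\beta=(1+o(1))\,(M_+/C_*)^\beta .
\]
This is \eqref{key}. It can also be written as $M_-=(C_*^{-2\beta/m}+o(1))M_+^{2\beta/m-1}$, which gives the last assertion.
\end{proof}

\section{Compactness estimates: Proof of Theorem \ref{main}}

We first bound $v(S)$ and $v(N)$, and then deduce the $C^{4,\alpha}$ estimate. Since $\pi-\theta=2\arctan e^t$, condition \eqref{flat} gives $\dot Ke^{-\beta_2t}\to a_2\beta_22^{\beta_2}$ as $t\to-\infty$. So Proposition \ref{P:first} applies at $S$ with $C_*=C_{(2)}$, and after reflection at $N$ with $C_*=C_{(1)}$.

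\subsection{Bounds at the poles}\label{SS:poles}

Suppose that the values at one of the poles are unbounded. By symmetry, we may take a sequence of solutions with $v(S)\to\infty$. By \eqref{poles} and Proposition \ref{P:first}, $a_2<0$. So $\beta_2\ge\frac m2$ by (i). We assume here that $\beta_2>\frac m2$, and treat the case of equality in Subsection \ref{SS:border}. Then $M_-(t_2)\to0$.

By Lemma \ref{L:neck}(a), $t_2$ is a strict local minimum of $f$. As $f(+\infty)=0$, there is a next critical point $t_3$. It is not a local minimum, so $f(t_3)>\eps$. By \eqref{prod}, $M_+(t_3)M_-(t_3)\ge1/C$. Since $M_-(t_3)\le M_-(t_2)\to0$, we obtain
\[
M_+(+\infty)\ge M_+(t_3)\to\infty .
\]

Hence Proposition \ref{P:first} applies at $N$ as well. It gives $a_1<0$, so $\beta_1\ge\frac m2$ by (i). It also gives a critical point $t_2'$ of $f$ at which $f\to0$, $M_+$ is bounded, and
\begin{equation}\label{keyN}
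M_-=(C_{(1)}+o(1))\,(M_+M_-)^{\frac m{2\beta_1}}.
\end{equation}
Since $M_+$ is increasing and $M_+(t_3)\to\infty$, we have $t_2'<t_3$. The only critical points before $t_3$ are $t_1$ and $t_2$, and $f(t_1)>\eps$. Therefore $t_2'=t_2$. Multiplying \eqref{key} and \eqref{keyN} at this point, we find
\[
(M_+M_-)^{1-\frac m2\left(\frac1{\beta_1}+\frac1{\beta_2}\right)}\to C_{(1)}C_{(2)}\in(0,\infty).
\]
But $M_+M_-\to0$ at $t_2$. So the exponent is zero and $C_{(1)}C_{(2)}=1$, which contradicts (ii).

\subsection{Higher order estimates}\label{SS:reg}

Let $v$ be a solution with $v(S),v(N)\le C$. We show that $\|\ln v\|_{C^{4,\alpha}}\le C$.

\medskip\noindent\underline{Step 1:} The $C^0$ bound.

By \eqref{poles}, \eqref{upper} and its reflection, $f\le Ce^{-|t|}$. At a maximum point $s$ of $f$ we have $f(s)>\eps$ by Lemma \ref{L:neck}(a), so $|s|\le C$. Then \eqref{basic} gives $f\ge e^{-|t|}/C$. Thus $|\ln v|\le C$.

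\medskip\noindent\underline{Step 2:} The $C^2$ bound.

By symmetry it is enough to work in the ball $D=\{|x|\le2\}$ of the stereographic chart centered at $S$, where $|x|=e^t$. Let $\phi=\ln f-t$. This function differs from $\frac2{n-2}\ln v$ by a fixed smooth function, and
\[
g_v=c_0^2e^{2\phi}|dx|^2,\qquad y=-1-x\cdot\nabla\phi .
\]
By \eqref{Poh}, $\frac d{dt}(f^nX)=-nyKf^n$. Integration from $-\infty$ gives
\begin{equation}\label{avg}
X(x)=-n\int_0^1(Ky)(sx)\,e^{n\phi(sx)-n\phi(x)}s^{n-1}\,ds .
\end{equation}
Writing the Schouten tensor in terms of $\mu$ and $\nu-\mu=\frac nk(q-1)\mu$, we also have
\begin{equation}\label{hess}
\nabla^2\phi=\nabla\phi\otimes\nabla\phi-\frac12|\nabla\phi|^2I-\frac12e^{2\phi}X^{\frac1k}\Big[I+\frac nk(q-1)\frac{x\otimes x}{|x|^2}\Big].
\end{equation}
By Lemma \ref{L:min}, Step 1 and \eqref{avg}, $\uK\le X\le C$ in $D$. Hence $1-y^2=f^2X^{1/k}\le C|x|^2$. So $y$, which equals $-1$ at the origin, is negative in a fixed neighborhood of it. It follows that $1+y\le C|x|^2$ in $D$, and $|\nabla\phi|=(1+y)/|x|\le C$. Now \eqref{hess} bounds $\nabla^2\phi$.

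\medskip\noindent\underline{Step 3:} The $C^{4,\alpha}$ bound.

We use the following fact. If $j\in\{0,1,2\}$ and $w\in C^{j,\alpha}(D)$ is radial with $w(0)=0$, then
\begin{equation}\label{radial}
\big\|w\,|x|^{-2}x\otimes x\big\|_{C^{j,\alpha}(D)}\le C\|w\|_{C^{j,\alpha}(D)}.
\end{equation}
To see this, normalize $\|w\|_{C^{j,\alpha}}=1$. The Taylor polynomial of $w$ of degree $j$ at $0$ is a multiple of $|x|^2$ and contributes a polynomial. After subtracting it, $|\nabla^lw|\le C|x|^{j+\alpha-l}$ for $l\le j$. By the Leibniz rule, $W=w|x|^{-2}x\otimes x$ satisfies the same bounds, and $|\nabla^jW(x)-\nabla^jW(x')|\le C|x-x'|^\alpha$ when $|x-x'|\le|x|/2$. For other pairs $x,x'$, this inequality follows from $|\nabla^jW|\le C|x|^\alpha$.

Now suppose that $\phi$ is bounded in $C^{j+1,\alpha}(D)$ for some $j\in\{0,1,2\}$. By Step 2 this is true for $j=0$. Then $y$ is bounded in $C^{j,\alpha}(D)$, and by \eqref{avg} so are $X$ and $q$. Since $q(0)=1$, \eqref{radial} and \eqref{hess} bound $\phi$ in $C^{j+2,\alpha}(D)$. Three applications give the $C^{4,\alpha}$ bound.

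This proves Theorem \ref{main} unless $\beta_j=\frac m2$ and $a_j<0$ for some $j$.

\subsection{The borderline order}\label{SS:border}

\begin{lemma}\label{L:limit}
In Proposition \ref{P:first}, let $\beta=\frac m2$. Then a subsequence converges locally uniformly on $\RR$ to an orbit which is regular at $-\infty$ and has $M_-(-\infty)=1/C_*$.
\end{lemma}

\begin{proof}
At $t_2$ we have $M_-\to1/C_*$ and $e^{2t_2}=M_+/M_-\to0$. Since $fe^{-t}$ decreases, \eqref{comp} at $t_2$ gives $f\le Ce^t$ on $[t_2,\infty)$. So there is a fixed $T$ with $f\le\eps$ on $[t_2,T]$. By Lemma \ref{L:neck}(a) and (c),
\begin{equation}\label{inherit}
y(t)\le0,\qquad 0\le\ln\frac{M_-(t_2)}{M_-(t)}\le Ce^{2t}\qquad\text{for }t\in[t_2,T].
\end{equation}
In particular $f(T)\ge1/C$. By \eqref{basic} and $1-y^2\ge\uK^{1/k}f^2$, on each bounded interval $(f,y)$ stays in a fixed compact subset of $(0,\infty)\times(-1,1)$. The Arzel\`a--Ascoli theorem gives a limit orbit. It satisfies \eqref{inherit} on $(-\infty,T]$, with $1/C_*$ in place of $M_-(t_2)$.
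\end{proof}

\begin{lemma}\label{L:back}
Let $K\in C^1_r(\SSphere^n)$ be positive. An orbit which is regular at both ends comes from a solution $v\in C^2_r(\SSphere^n)$ of \eqref{NP}.
\end{lemma}

\begin{proof}
In the chart of Subsection \ref{SS:reg}, $\nabla\phi=-Gx$ with $G=e^{2\phi}X^{1/k}/(1-y)$. As $t\to-\infty$, the functions $\phi$, $X$ and $y$ converge, with $y\to-1$ and $q\to1$. By \eqref{ODE} and \eqref{Poh}, their $t$-derivatives tend to zero. So $G$ has a limit and $|x||\nabla G|\to0$, which shows that $\phi$ is $C^2$ at the origin. There $\nu=\mu>0$, and \eqref{NP} holds by continuity. The other pole is treated in the same way.
\end{proof}

We return to the case left open in Subsection \ref{SS:poles}, where $v(S)\to\infty$, $a_2<0$ and $\beta_2=\frac m2$. Take the limit orbit given by Lemma \ref{L:limit}. We claim that it is also regular at $+\infty$. After passing to a subsequence, there are two possibilities.

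If $v(N)\to\infty$, then $\beta_1=\frac m2$ by Subsection \ref{SS:poles} with the poles exchanged. The claim follows from the reflection of Lemma \ref{L:limit}.

If $v(N)$ is bounded, then $M_+\le C$ and $f\le Ce^{-t}$ on $\RR$. So on a fixed half-line $[T',\infty)$, the function $f^2$ is convex and tends to zero, and hence $y\ge0$. The inequalities $M_+\le C$ and $y\ge0$ pass to the limit, which proves the claim.

By Lemma \ref{L:back} and \eqref{poles}, the limit is a solution of \eqref{NP} whose value at $S$ is $(c_0/C_{(2)})^{\frac{n-2}2}$. This contradicts (iii), and the proof of Theorem \ref{main} is complete.\qed

\section{Non-compactness: Proof of Theorem \ref{counter}}\label{S:non}

Let $\beta=\frac m2>2$ and $J=J(\beta)$. Denote by $\mathcal K$ the set of non-increasing $C^1$ functions $K:\RR\to[\frac12,1]$ with $K(-\infty)=1$ and $\dot K$ bounded. The distance between two such functions is the $L^1$ distance between their derivatives.

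\begin{lemma}\label{L:shoot}
For $K\in\mathcal K$ and $\eta>0$, exactly one orbit is regular at $-\infty$ with $M_-(-\infty)=\eta$. The number $\Phi_K(\eta):=y(0)$ is real analytic in $\eta$ and, for fixed $\eta$, continuous in $K$.
\end{lemma}

\begin{proof}
Write $f=2\eta e^{t+w}$. For such an orbit $w(-\infty)=0$, and on a half-line $(-\infty,T]$ we have, by \eqref{Hint},
\begin{equation}\label{volt}
\begin{aligned}
w(t)&=\int_{-\infty}^t\Big(\sqrt{1-f^2X^{1/k}}-1\Big)\,ds,\\
X(t)&=K(t)-\int_{-\infty}^t\dot K(s)\,e^{n(s-t+w(s)-w(t))}\,ds .
\end{aligned}
\end{equation}
Conversely, \eqref{volt} implies \eqref{ODE} with $y=-\sqrt{1-f^2X^{1/k}}$, because $\dot X=ny(X-K)$ is equivalent to the equation for $\dot y$ where $y\ne0$.

Allow $w$ and $\eta$ to be complex, with $w$ continuous, $\sup|w|\le\frac1{2n}$ and $|\eta|\le\Lambda$. The second line of \eqref{volt} defines $X$ as a Lipschitz function of $(w,K)$, with $\operatorname{Re}X\ge\frac12$ and $|X|\le3$. The right side of the first line, and its Lipschitz constant in $(w,K)$, are then $O(\Lambda^2e^{2T})$. So for all sufficiently negative $T$ it is a contraction of this ball, holomorphic in $(w,\eta)$. Its unique fixed point is holomorphic in $\eta$, real for real $\eta$, and continuous in $K$.

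For $\eta>0$, continue the solution by \eqref{ODE}. Since $\dot K\le0$, \eqref{Hint} gives $X\ge K$. Hence $f$ is bounded, and $f$ and $1-y^2=f^2X^{1/k}$ stay away from zero on bounded intervals. The solution therefore extends to an orbit. As the vector field in \eqref{ODE} is analytic in $(f,y)$, the stated dependence on $\eta$ and $K$ persists up to $t=0$.
\end{proof}

If $K\in\mathcal K$ and $\dot K=-J^{-1}b^\beta e^{\beta t}$ near $-\infty$, with $b>0$, then $C_*=1/b$ by \eqref{Cnk}. Lemma \ref{L:limit} and the uniqueness in Lemma \ref{L:shoot} then give
\begin{equation}\label{return}
\Phi_K(\eta)\to\Phi_K(b)\quad\text{as }\eta\to\infty.
\end{equation}
We shall let $b$ oscillate around a zero of $\Phi_K$ as $t\to-\infty$.

\medskip\noindent\underline{Step 1:} We find $K\in\mathcal K$ such that $\Phi_K$ has arbitrarily large zeros.

Fix a smooth $\chi:\RR\to[0,1]$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. Fix $L_0>0$ with $2^{\beta+1}e^{-\beta L_0}\le\beta J$, and put $b_0=0$ and $\omega_0=0$. Given $b_j\in[\frac12,2]$ and $L_j\ge L_{j-1}+1$ for $j\ge1$, define
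\[
\omega_j(t)=\omega_{j-1}(t)+(b_j^\beta-b_{j-1}^\beta)\chi(t+L_j),\qquad
K_j(t)=1-\frac1J\int_{-\infty}^t\omega_j(s)e^{\beta s}\,ds .
\]
Then $0\le\omega_j\le2^\beta$, $\omega_j=0$ on $[-L_0,\infty)$, and $\omega_j=b_j^\beta$ near $-\infty$. In particular $K_j\in\mathcal K$. Write $\Phi_j=\Phi_{K_j}$.

We choose $b_j$, $L_j$, numbers $\eta_j$ and nested compact intervals $I_j$ by induction, so that $\Phi_j$ is negative at the left end of $I_j$ and positive at the right end. For $K_0\equiv1$ the orbits are $f=\sech(t+\ln\eta)$, and $\Phi_0(\eta)=\tanh\ln\eta$. So we can take $I_0=[\frac12,2]$, and we set $\eta_0=0$.

Let $j\ge1$. By analyticity, $\Phi_{j-1}$ has finitely many zeros in $I_{j-1}$. Hence there is an interval $I_j\subset I_{j-1}$ of length at most $2^{-j}$, with $\Phi_{j-1}$ negative at its left end and positive at its right end. Let $b_j$ be the end where $(-1)^j\Phi_{j-1}>0$. As $L_j\to\infty$, we have $K_j\to K_{j-1}$ in $\mathcal K$. So we can fix $L_j$ so large that $\Phi_j$ has the same signs as $\Phi_{j-1}$ at the ends of $I_j$, and
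\begin{equation}\label{keep}
|\Phi_j(\eta_l)-\Phi_{j-1}(\eta_l)|\le2^{-j}|\Phi_l(\eta_l)|\qquad\text{for }1\le l<j.
\end{equation}
Finally, by \eqref{return}, we can choose $\eta_j>\eta_{j-1}+1$ with $(-1)^j\Phi_j(\eta_j)>0$.

The numbers $b_j$ converge to some $b\in[\frac12,2]$. The functions $\omega_j$ converge pointwise to a smooth function $\omega$, which is bounded together with each of its derivatives and satisfies $\omega(-\infty)=b^\beta$. Thus $K_j\to K$ in $\mathcal K$, where $\dot K=-J^{-1}\omega e^{\beta t}$. Summing \eqref{keep} over $j>l$ shows that $(-1)^l\Phi_K(\eta_l)>0$ for every $l\ge1$. So $\Phi_K$ has a zero $\eta_l^*\in(\eta_l,\eta_{l+1})$, and $\eta_l^*\to\infty$.

\medskip\noindent\underline{Step 2:} Reflection.

Since $K$ is constant on $[-L_0,\infty)$, the function $\tilde K(t)=K(-|t|)$ is smooth on $\RR$. In the stereographic chart at either pole, $|\nabla^p(\tilde K-1)|\le C|x|^{\beta-p}$ for $0\le p\le3$. Hence $\tilde K\in C_r^{2,\alpha}(\SSphere^n)$ with $\alpha=\min\{1,\beta-2\}$. As $\omega(-\infty)=b^\beta$, condition \eqref{flat} holds with $\beta_1=\beta_2=\beta$ and $a_1=a_2=-b^\beta/(\beta2^\beta J)$.

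The orbit of $K$ with $M_-(-\infty)=\eta_l^*$ has $y(0)=0$. So $f(-|t|)$ defines an orbit of $\tilde K$ which is regular at both ends. By Lemma \ref{L:back}, it comes from a solution $v_l\in C_r^2(\SSphere^n)$ of \eqref{NP} with curvature $\tilde K$. By \eqref{poles}, $v_l(S)=(c_0\eta_l^*)^{\frac{n-2}2}\to\infty$.\qed

\end{document}
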